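# The St. Petersburg mixture formula is a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukker, Györfi and Kevei represented the semistable limit laws of generalized St. Petersburg sums as infinite mixtures, with one component for each value of the maximum. We show that their series telescopes. This proves their theorem, for all parameters, in a few lines that use only the uniqueness theorem for characteristic functions. We then give short proofs of their limit theorems for the sum conditioned on a typical, small or large maximum.

## 1. The theorem and its known proofs

### Statement

Fix $0<\alpha<2$ and $0<p<1$. Put $q=1-p$ and $r=1/q$, and let $\gamma\in[q,1]$. For $j\in\mathbb Z$ define

$$
a_j=(r^j/\gamma)^{1/\alpha},\qquad \Lambda_j=\gamma q^j,\qquad
\lambda_j=\Lambda_{j-1}-\Lambda_j=\frac pq\,a_j^{-\alpha},
$$

$$
u_j=\begin{cases}\dfrac{p}{q-q^{1/\alpha}}\,a_j^{1-\alpha},&\alpha\ne1,\\[3mm]
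\dfrac pq\log_r a_j,&\alpha=1.\end{cases}
$$

The semistable St. Petersburg distribution function $G$ and its truncations $G_j$ are defined by the characteristic functions

$$
\varphi(t)=\exp\Big\{it(u_0+v)+\sum_{k\in\mathbb Z}\lambda_k\Big(e^{ita_k}-1-\frac{ita_k}{1+a_k^2}\Big)\Big\},\tag{1}
$$

$$
\varphi_j(t)=\exp\Big\{itu_j+\sum_{k\le j}\lambda_k\big(e^{ita_k}-1-ita_k\big)\Big\},\tag{2}
$$

where

$$
v=\sum_{k\ge1}\frac{\lambda_ka_k}{1+a_k^2}-\sum_{k\le0}\frac{\lambda_ka_k^3}{1+a_k^2}.
$$

All these series converge absolutely, because $\sum_{k\ge1}\lambda_k$ and $\sum_{k\le0}\lambda_ka_k^2$ are convergent geometric series. Finally, put

$$
p_j=e^{-\Lambda_{j-1}}\big(e^{\lambda_j}-1\big),\qquad
\widetilde G_j(x)=\frac1{e^{\lambda_j}-1}\sum_{m\ge1}\frac{\lambda_j^m}{m!}\,G_{j-1}(x-ma_j).\tag{3}
$$

These are the definitions of [5], with the index $\gamma$ suppressed and the integrals written as sums. The Lévy function $R_\gamma(x)=-\gamma q^{\lfloor\log_r(\gamma x^\alpha)\rfloor}$ used there jumps by $\lambda_k$ at $a_k$, and its truncation $L_{j,\gamma}$ keeps the jumps with $k\le j$. The constants $u_{j,\gamma}$ and $s_\gamma$ of [5] are our $u_j$ and $u_0$. The two series defining $u_\gamma$ there agree term by term with those defining $v$, after replacing $k$ by $-k$ in the second.

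**Theorem 1** (Fukker, Györfi and Kevei [5, Theorem 1]). *For all $\alpha\in(0,2)$, $p\in(0,1)$, $\gamma\in[q,1]$ and $x\in\mathbb R$,*

$$
G(x)=\sum_{j\in\mathbb Z}p_j\,\widetilde G_j(x).
$$

### Previous work

The law $G$ was found by Martin-Löf [8] for $\alpha=\gamma=1$ and $p=1/2$. Csörgő [4] proved the general merging theorem, which says that these laws approximate the normalized St. Petersburg sums along the whole sequence of integers. There are two known routes to Theorem 1.

*Through finite sums.* The proof in [5] determines the asymptotic laws of the maximum and of its multiplicity. It treats truncated sums with the Gnedenko–Kolmogorov criterion for triangular arrays, and combines these results into a conditional limit theorem. It then sums over the values of the maximum and identifies the result by Csörgő's theorem.

*Through the largest jump.* Berkes, Györfi and Kevei [1, §3.1] interpret the formula as the decomposition of a Lévy process according to its largest jump. They point to the general representation theorem of Buchmann, Fan and Maller [2, Theorem 2.1], which is proved with Poisson point processes. As noted in [5], the representation for the classical game is essentially in Gut and Martin-Löf [6, §8].

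The second route is the shorter one when specialized to this setting. One realizes $G$ as the law of a convergent compensated series of independent Poisson variables (compare [7]) and shows that the series has a last nonzero Poisson variable. One then conditions on its index and identifies the law of the rest.

### What is new

The contribution is the proof. It rests on the identity

$$
\boxed{\;p_j\widetilde G_j=e^{-\Lambda_j}G_j-e^{-\Lambda_{j-1}}G_{j-1},\;}\tag{4}
$$

which follows directly from the definitions. The proof uses no approximation by finite sums and no probabilistic limit theorem. It also needs no random series, point process, largest jump or conditioning. As a by-product, the partial sums have the closed form $\sum_{i\le j}p_i\widetilde G_i=e^{-\Lambda_j}G_j$.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are not needed for it. They recover the conditional limit theorems of [5], so the interpretation of the components is also proved here. No result of [5] is used anywhere.

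## 2. Proof of Theorem 1

Since $a_{j-1}=q^{1/\alpha}a_j$, both cases of the definition of $u_j$ give $u_j-u_{j-1}=(p/q)a_j^{1-\alpha}=\lambda_ja_j$. Hence, by (2),

$$
\varphi_j(t)=\varphi_{j-1}(t)\exp\{\lambda_j(e^{ita_j}-1)\}.\tag{5}
$$

Put $\Phi_j=e^{-\Lambda_j}\varphi_j$, and let $\widetilde\varphi_j$ be the characteristic function of $\widetilde G_j$. Then (5) reads $\Phi_j(t)=\Phi_{j-1}(t)\exp(\lambda_je^{ita_j})$. Expanding the exponential and comparing with (3), we get

$$
\Phi_j(t)-\Phi_{j-1}(t)=\Phi_{j-1}(t)\sum_{m\ge1}\frac{\lambda_j^m}{m!}e^{itma_j}=p_j\widetilde\varphi_j(t).\tag{6}
$$

As $j\to-\infty$, we have $|\Phi_j(t)|\le e^{-\Lambda_j}\to0$. As $j\to+\infty$, (5) gives

$$
\Phi_j(t)\to\varphi_0(t)\exp\Big\{\sum_{k\ge1}\lambda_k(e^{ita_k}-1)\Big\}=\varphi(t).\tag{7}
$$

For the last equality, insert $v$ into (1) and use $\frac a{1+a^2}+\frac{a^3}{1+a^2}=a$.

Summing (6) over $j$ therefore gives $\sum_jp_j\widetilde\varphi_j=\varphi$. At $t=0$ this says $\sum_jp_j=1$. So $\sum_jp_j\widetilde G_j$ is a distribution function with characteristic function $\varphi$, and it equals $G$. ∎

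Identity (4) follows from (6) by the same uniqueness theorem.

## 3. Conditioning on a typical maximum

Let $X,X_1,X_2,\dots$ be independent, with $\mathbb P(X=r^{k/\alpha})=pq^{k-1}$ for $k\ge1$. Write $S_n=X_1+\dots+X_n$ and $X_n^*=\max_{i\le n}X_i$. Put

$$
\ell=\lceil\log_rn\rceil,\qquad \gamma_n=nq^\ell\in(q,1],\qquad
\mu_n=\begin{cases}\dfrac{p\,n^{1-1/\alpha}}{q^{1/\alpha}-q},&\alpha\ne1,\\[3mm] \dfrac pq\log_rn,&\alpha=1,\end{cases}
$$

and

$$
T_n=n^{-1/\alpha}S_n-\mu_n,\qquad J_n=\alpha\log_rX_n^*-\ell.
$$

In this section, all the objects of Sections 1 and 2 are taken at $\gamma=\gamma_n$. We also allow $j=\infty$, with $a_\infty=\infty$, $\Lambda_\infty=0$, $G_\infty=G$ and $\Phi_\infty=\varphi_\infty=\varphi$.

**Theorem 2.** *For every fixed $j\in\mathbb Z\cup\{\infty\}$, as $n\to\infty$,*

$$
\sup_x\big|\mathbb P(T_n\le x,\ J_n\le j)-e^{-\Lambda_j}G_j(x)\big|\to0.\tag{8}
$$

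*Consequently, for every fixed $j\in\mathbb Z$,*

$$
\sup_x\big|\mathbb P(T_n\le x\mid J_n=j)-\widetilde G_j(x)\big|\to0.\tag{9}
$$

Statement (9) is [5, Proposition 6]. The case $j=\infty$ of (8) is Csörgő's merging theorem, without his rate.

We use the hybrid characteristic–distribution function of Chow and Teugels [3], whose applicability to this game is mentioned without proof in [5]. The comparison of $w^n$ with $e^{n(w-1)}$ below is the classical method of accompanying laws. Because of (4), ties at the maximum need no separate analysis.

**Proof.** Fix $t$, and take $n$ so large that $j>-\ell$. The variable $Y=n^{-1/\alpha}X$ equals $a_k$ with probability $\lambda_k/n$, for $k>-\ell$. Also $a_{-\ell}=n^{-1/\alpha}$, so $u_{-\ell}=-\mu_n$.

Put $w=\mathbb E[e^{itY};\,Y\le a_j]$. Then

$$
n(w-1)=-\Lambda_j+\sum_{-\ell<k\le j}\lambda_k(e^{ita_k}-1).
$$

By independence, and by (5) and (7), we have the exact formulas

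$$
\mathbb E[e^{itT_n};\,J_n\le j]=e^{itu_{-\ell}}w^n,\qquad
\Phi_j(t)=\varphi_{-\ell}(t)\,e^{n(w-1)}.
$$

Both $w$ and $e^{w-1}$ lie in the closed unit disc, so $|w^n-e^{n(w-1)}|\le n|w-e^{w-1}|$. For $\operatorname{Re}z\le0$ we have $|e^z-1|\le|z|$ and $|e^z-1-z|\le|z|^2/2$. It follows that

$$
\big|\mathbb E[e^{itT_n};\,J_n\le j]-\Phi_j(t)\big|
\le\frac n2|w-1|^2+\frac{t^2}2\sum_{k\le-\ell}\lambda_ka_k^2.\tag{10}
$$

The last sum is geometric and is $O(n^{1-2/\alpha})$. For the first term, choose $\beta$ with $\alpha/2<\beta<\min(\alpha,1)$. Then $\mathbb EX^\beta<\infty$ and $|e^{iy}-1|\le2|y|^\beta$, so

$$
|w-1|\le\Lambda_j/n+2|t|^\beta n^{-\beta/\alpha}\,\mathbb EX^\beta=o(n^{-1/2}).
$$

Thus the right side of (10) tends to zero.

By compactness, it suffices to prove (8) along subsequences on which $\gamma_n$ converges to some $\gamma\in[q,1]$. The value $\Phi_j(t)$ is continuous in $\gamma$, since its defining series converge uniformly on $[q,1]$. By (10) and Lévy's continuity theorem, the two finite measures in (8) converge weakly along such a subsequence to the same limit, namely $e^{-\Lambda_j}G_j$ taken at $\gamma$.

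This limit is continuous. Indeed, for large $|t|$ there is an integer $k\le j$ with $q^{1/\alpha}<|t|a_k\le1$, and then

$$
|\varphi_j(t)|\le e^{-\lambda_k(1-\cos ta_k)}
\le\exp\Big\{-\frac pq\big(1-\cos q^{1/\alpha}\big)|t|^\alpha\Big\}.
$$

So $\varphi_j$ is integrable. Weak convergence to a continuous distribution function is uniform, and (8) follows.

Now let $j$ be finite. Subtract (8) for $j-1$ from (8) for $j$, and apply (4):

$$
\sup_x\big|\mathbb P(T_n\le x,\ J_n=j)-p_j\widetilde G_j(x)\big|\to0.
$$

Letting $x\to\infty$ gives $\mathbb P(J_n=j)-p_j\to0$. Since $p_j$ is bounded away from zero for $\gamma\in[q,1]$, division gives (9). ∎

## 4. Conditioning on a small or large maximum

The other two regimes, Propositions 3 and 7 of [5], can also be treated without studying the multiplicity of the maximum.

**Theorem 3.** *Let $k=k_n\ge2$ be integers, put $b=r^{k/\alpha}$, and condition on $X_n^*=b$.*

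*(a) If $nq^k\to\infty$, then $S_n$, standardized by its conditional mean and variance, converges in law to $N(0,1)$.*

*(b) If $nq^k\to0$, then $S_n/b-A_n\to1$ in probability, where*

$$
A_n=0\quad(\alpha<1),\qquad
A_n=\frac{pnk}{qb}\quad(\alpha=1),\qquad
A_n=\frac{pn}{(q^{1/\alpha}-q)b}\quad(\alpha>1).
$$

**Proof.** (a) Under $Q=\mathbb P(\,\cdot\mid X_n^*\le b)$, the summands are independent and identically distributed in $[0,b]$. Considering only their smallest and largest values, we see that their variance satisfies

$$
\sigma^2\ge p^2q^{k-1}(b-r^{1/\alpha})^2\ge p^2(1-q^{1/\alpha})^2q^{k-1}b^2.
$$

Hence $b^2/(n\sigma^2)\to0$. By Lindeberg's theorem, $Z_n=(S_n-\mathbb E_QS_n)/(\sigma\sqrt n)$ is asymptotically standard normal under $Q$. Expanding the fourth power gives $\mathbb E_QZ_n^4\le3+b^2/(n\sigma^2)$, which is bounded.

Conditioning on $X_n^*=b$ removes the event $B=\{X_n^*<b\}$, and $Q(B)\le(1-pq^{k-1})^n\to0$. By Cauchy–Schwarz, $\mathbb E_Q[|Z_n|+Z_n^2;\,B]\to0$. So after this conditioning $Z_n$ is still asymptotically standard normal, its mean tends to $0$, and its variance tends to $1$. This proves (a).

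(b) Condition also on the first index $i$ with $X_i=b$. The other $n-1$ summands are then independent. Each has the law of $X$ given $X\le r^{h/\alpha}$, with $h=k-1$ before position $i$ and $h=k$ after it.

Let $\xi\in[0,1]$ be one of these summands divided by $b$. Summing geometric series gives $\mathbb E\xi^2=O(q^k)$ and

$$
(1-q^h)\,\mathbb E\xi=
\begin{cases}\dfrac{p\,(1-q^hr^{h/\alpha})}{(q^{1/\alpha}-q)\,b},&\alpha\ne1,\\[3mm]
\dfrac{ph}{qb},&\alpha=1.\end{cases}
$$

In every case $\mathbb E\xi=A_n/n+O(q^k)$, where for $\alpha\le1$ we use $1/b\le q^k$. Also $A_n/n\to0$, because $k\to\infty$.

Therefore, uniformly in $i$, the variable $S_n/b$ has conditional mean $1+A_n+o(1)$ and conditional variance $O(nq^k)=o(1)$. Chebyshev's inequality proves (b). ∎

## 5. A remark on the components

The prose before Theorem 1 in [5] describes the laws $\widetilde G_j$ as infinitely divisible with finite exponential moments. This is not part of that theorem, and only the assertion about moments is correct. By (3),

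$$
\widetilde\varphi_j(t)=\varphi_{j-1}(t)\,\frac{\exp(\lambda_je^{ita_j})-1}{e^{\lambda_j}-1}.
$$

This function is entire, so all exponential moments are finite. It vanishes at every complex $t$ with $\lambda_je^{ita_j}=2\pi i$. However, if an infinitely divisible law has all exponential moments, its Lévy–Khintchine formula holds on the whole complex plane [9, Theorem 25.17], so its characteristic function has no complex zeros. Hence no $\widetilde G_j$ is infinitely divisible. For the zero-truncated Poisson factor alone, the failure of infinite divisibility is noted in [1].
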